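# The best constants in the noncommutative Khintchine inequality beyond even exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal constant in the noncommutative Khintchine inequality was known for $p=1$ and for even integers $p$. We determine it for every $1<p<\infty$ for Steinhaus and complex Gaussian variables. For Rademacher and real Gaussian variables we determine it for every $p\ge4$ and every $3/2\le p\le3$. The proofs use Jensen's trace inequality in the form given by Hansen and Pedersen, together with a maximum principle on the cone of covariance matrices.

## 1. The problem and the results

Let $\xi=(\xi_i)$ be one of the following i.i.d. sequences, each with $\mathbb E|\xi_i|^2=1$:

* the *real* sequences $\varepsilon$ (random signs) and $g$ (standard real Gaussians);
* the *complex* sequences $\zeta$ (Steinhaus variables, uniform on the unit circle) and $\gamma$ (standard complex Gaussians).

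For a tuple $x=(x_1,\dots,x_n)$ of complex $d\times d$ matrices put
$$S=\sum_i\xi_ix_i,\qquad R(x)=\sum_i x_ix_i^*,\qquad C(x)=\sum_i x_i^*x_i .$$
Write $\|\cdot\|_p$ for the Schatten norm and $\|S\|_{L_p}=(\mathbb E\|S\|_p^p)^{1/p}$. Define
$$\|x\|_{(p)}=\begin{cases}\max\{\|R(x)^{1/2}\|_p,\ \|C(x)^{1/2}\|_p\},&p\ge2,\\[2pt] \inf_{x=y+z}\{\|R(y)^{1/2}\|_p+\|C(z)^{1/2}\|_p\},&1\le p<2.\end{cases}$$
The noncommutative Khintchine inequalities of Lust-Piquard [LP] and Lust-Piquard and Pisier [LPP] state that
$$\|x\|_{(p)}\le\|S\|_{L_p}\le K\|x\|_{(p)}\quad(p\ge2),\qquad K^{-1}\|x\|_{(p)}\le\|S\|_{L_p}\le\|x\|_{(p)}\quad(1\le p<2).$$
Let $K_p(\xi)$ be the least $K$ that works for all $n$, $d$ and $x$. Trivially $K_2=1$. The problem is to find $K_p(\xi)$.

### Previous results

For scalar Rademacher sums, the determination of the best constants for all $p$ was completed by Haagerup [Ha]. For matrix coefficients the following was known.

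* Buchholz [B1, B2] found the best constant when $p$ is an even integer. It equals the scalar constant. His proof expands the moment as a sum over pairings, so it needs $p$ even.
* Haagerup and Musat [HM] proved $K_1(\zeta)=K_1(\gamma)=\sqrt2$ and $K_1(\varepsilon)\le\sqrt3$. Chuah, Liu and Mei [CLM] recently proved $K_1(\varepsilon)=K_1(g)=\sqrt2$.
* For other exponents there are non-sharp estimates, such as $K_p(\varepsilon)\le\sqrt{p-1}$ for $p\ge3$ [MJCFT, §7].

To my knowledge, $K_p(\xi)$ was not known for any $p>1$ other than the even integers.

### New results

**Theorem 1.** *For Steinhaus and complex Gaussian variables,*
$$K_p(\zeta)=K_p(\gamma)=\begin{cases}2^{1/p-1/2},&1<p\le4/3,\\ 2^{1-1/p},&4/3\le p<2,\\ 2^{1/p},&2<p\le4,\\ \Gamma(1+p/2)^{1/p},&4\le p<\infty.\end{cases}$$
*For Rademacher and real Gaussian variables,*
$$K_p(\varepsilon)=K_p(g)=\begin{cases}2^{1-1/p},&3/2\le p<2,\\ 2^{1/p},&2<p\le3,\\ \sqrt2\,\big(\Gamma(\tfrac{p+1}2)/\sqrt\pi\big)^{1/p},&4\le p<\infty.\end{cases}$$

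The main step is the following extension of Buchholz's theorem. Put $m_p=\mathbb E|g_1|^p$ for the real sequences and $m_p=\mathbb E|\gamma_1|^p$ for the complex ones. The last entry in each table is $m_p^{1/p}$.

**Theorem 2.** *For each of the four sequences and every real $p\ge4$,*
$$\mathbb E\|S\|_p^p\le\frac{m_p}2\Big(\operatorname{Tr}R(x)^{p/2}+\operatorname{Tr}C(x)^{p/2}\Big).\tag{1}$$
*In particular, $\mathbb E\operatorname{Tr}|\sum\varepsilon_ix_i|^p\le\mathbb E|g_1|^p\operatorname{Tr}(\sum x_i^2)^{p/2}$ for Hermitian $x_i$.*

The range $p\geq 4$ cannot be replaced by $p>2$. By Section 8, inequality (1) fails for $2<p<4$ in the complex case. In the real case it fails for $2<p<p_0$, where $p_0\approx3.38$ solves $\mathbb E|g_1|^{p_0}=2$.

**What remains open.** For the real sequences I do not determine $K_p$ when $1<p<3/2$ or $3<p<4$. For $3<p<4$ we obtain
$$\max\{2,m_p\}\le K_p(g)^p\le K_p(\varepsilon)^p\le p-1 .\tag{2}$$

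### Method

Hansen and Pedersen [HP1] prove trace inequalities by testing against the commutative algebra generated by a suitably chosen operator, where the scalar Jensen inequality applies. In several variables they compress a commuting tuple by a unital column and require the compressed tuple to commute as well.

We use their eigenbasis argument directly in Sections 6 and 7. Their several-variable situation arises in Section 3, where left and right multiplication by the variance matrix have a common diagonal compression. The resulting trace inequality makes the right side of (1), as a function of the Gaussian covariance, a supersolution of an equation that the left side solves exactly. A maximum principle then reduces (1) to a single Gaussian variable.

## 2. Preliminaries

**Dilation.** Put $H(y)=\begin{pmatrix}0&y\\y^*&0\end{pmatrix}$. Then $\operatorname{Tr}|H(y)|^p=2\|y\|_p^p$, and
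$$V(x):=\sum_iH(x_i)^2=R(x)\oplus C(x)=\mathbb E\,H(S)^2 .$$

**Jensen's inequality.** Let $Y$ be Hermitian, $e$ a unit vector and $\varphi$ convex. The scalar Jensen inequality for the spectral measure of $Y$ at $e$ gives
$$\varphi(\langle e,Ye\rangle)\le\langle e,\varphi(Y)e\rangle.\tag{J1}$$
Now let $Y\ge0$ be a random matrix with mean $W$, and let $\varphi\geq 0$ be concave on $[0,\infty)$. If $e$ is a unit eigenvector of $W$ with eigenvalue $w$, then $\mathbb E\langle e,\varphi(Y)e\rangle\le\varphi(w)$. Multiplying by $w$ and summing over an eigenbasis, as in [HP1, Theorem 2], gives
$$\mathbb E\operatorname{Tr}W\varphi(Y)\le\operatorname{Tr}W\varphi(W).\tag{J2}$$
We also use Jensen's operator inequality [HP2] for the operator concave powers. If $J$ is an isometry, $M>0$ and $0\le\theta\le1$, then
$$J^*M^\theta J\le(J^*MJ)^\theta.\tag{J3}$$

**Derivatives.** Write $\varphi[u,v]=(\varphi(u)-\varphi(v))/(u-v)$, with $\varphi[u,u]=\varphi'(u)$. If $Y=\operatorname{diag}(y_a)$ and $\varphi$ is smooth near its spectrum, then [Bh, §V.3]
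$$(D\varphi(Y)[B])_{ac}=\varphi[y_a,y_c]B_{ac}.\tag{3}$$

**Duality.** Let $1<p<2$ and $1/p+1/q=1$. The norms $\|\cdot\|_{(p)}$ and $\|\cdot\|_{(q)}$ are dual under the pairing $\sum\operatorname{Tr}b_i^*x_i$. This pairing equals $\mathbb E\operatorname{Tr}(\sum\xi_ib_i)^*S$, so Hölder's inequality gives
$$K_p(\xi)\le K_q(\xi).\tag{4}$$

**Central limit.** Replacing each $x_i$ by $m$ copies of $x_i/\sqrt m$ leaves $R(x)$ and $C(x)$ unchanged. As $m\to\infty$, the Rademacher and Steinhaus sums converge in law and in all moments to the corresponding Gaussian sums. Hence
$$K_p(g)\le K_p(\varepsilon),\qquad K_p(\gamma)\le K_p(\zeta)\qquad(p>2).\tag{5}$$

## 3. A trace inequality

**Lemma 3.** *Let $A_1,\dots,A_n$ be Hermitian, and suppose that $V=\sum A_i^2=\operatorname{diag}(v_a)$ with all $v_a>0$. For all $\theta\ge0$ and $s\in[0,1]$,*
$$\sum_{i,j}\sum_{a,c}\big(sv_a+(1-s)v_c\big)^\theta\,|(A_iA_j)_{ac}|^2\le\operatorname{Tr}V^{\theta+2}.\tag{6}$$

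*Proof.* Put $w_{ab}=\sum_i|(A_i)_{ab}|^2$ and $B=\sum_iA_iVA_i$. Then
$$w_{ab}=w_{ba},\qquad\sum_aw_{ab}=v_b,\qquad B_{bb}=\sum_aw_{ab}v_a .$$
Since $v_b^\theta v_a\le(\theta v_b^{\theta+1}+v_a^{\theta+1})/(\theta+1)$, we have
$$\sum_bv_b^\theta B_{bb}=\sum_{a,b}w_{ab}v_b^\theta v_a\le\operatorname{Tr}V^{\theta+2}.\tag{7}$$

*Case $\theta\ge1$.* By convexity, the weight in (6) is at most $sv_a^\theta+(1-s)v_c^\theta$. Moreover
$$\sum_{i,j,c}|(A_iA_j)_{ac}|^2=B_{aa},\qquad\sum_{i,j,a}|(A_iA_j)_{ac}|^2=B_{cc}.$$
So (6) follows from (7).

*Case $0\le\theta<1$.* In the Hilbert space of arrays indexed by $(i,j,a,c)$, define vectors
$$u_b(i,j,a,c)=\frac{(A_i)_{ab}(A_j)_{bc}}{v_b}.$$
Let $M_1$ and $M_2$ be the commuting operators of multiplication by $v_a$ and by $v_c$. In the following inner products the sums over $(i,a)$ and $(j,c)$ separate:
$$\langle u_b,u_{b'}\rangle=\frac{V_{bb'}V_{b'b}}{v_bv_{b'}},\qquad\langle u_b,M_1u_{b'}\rangle=\frac{B_{bb'}V_{b'b}}{v_bv_{b'}},\qquad\langle u_b,M_2u_{b'}\rangle=\frac{V_{bb'}B_{b'b}}{v_bv_{b'}}.$$
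Because $V$ is diagonal, the map $J:e_b\mapsto u_b$ is an isometry, and
$$J^*M_1J=J^*M_2J=\operatorname{diag}(B_{bb}/v_b).$$
For the vector $v=(v_b)$ we have $(Jv)(i,j,a,c)=(A_iA_j)_{ac}$. By (J3), the left side of (6) therefore equals
$$\big\langle Jv,(sM_1+(1-s)M_2)^\theta Jv\big\rangle\le\sum_bv_b^2\,(B_{bb}/v_b)^\theta .$$
Apply the tangent bound $t^\theta\le(1-\theta)v_b^\theta+\theta v_b^{\theta-1}t$ at $t=B_{bb}/v_b$. The last sum is then at most
$$(1-\theta)\operatorname{Tr}V^{\theta+2}+\theta\sum_bv_b^\theta B_{bb},$$
and (7) completes the proof. ∎

## 4. Theorem 2 for Gaussian variables

Let $r=p/2\ge2$. Take $\mathbb F=\mathbb R$ if $\xi=g$ and $\mathbb F=\mathbb C$ if $\xi=\gamma$. Let $\mathcal H$ be the real vector space of self-adjoint $n\times n$ matrices over $\mathbb F$. Fix a basis $(E_\alpha)$ of $\mathcal H$ with $\operatorname{Tr}E_\alpha E_\beta=\delta_{\alpha\beta}$.

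Fix $x$. For $\Sigma\in\mathcal H$ define
$$V_\Sigma=\Big(\sum_{i,j}\Sigma_{ij}x_ix_j^*\Big)\oplus\Big(\sum_{i,j}\Sigma_{ij}x_j^*x_i\Big).$$
For $\Sigma\ge0$ put $S_\Sigma=\sum_i(\Sigma^{1/2}\xi)_i\,x_i$, so that $V_\Sigma=\mathbb E\,H(S_\Sigma)^2\ge0$. Set
$$G(\Sigma)=\mathbb E\|S_\Sigma\|_p^p,\qquad N(\Sigma)=\operatorname{Tr}V_\Sigma^{\,r},\qquad T(\Sigma)=(\operatorname{Tr}\Sigma)^r .$$
These functions are continuous and homogeneous of degree $r$ on the positive semidefinite cone. We shall show that $G\le\frac{m_p}2N$. At $\Sigma=I$ this is (1).

For a function $U$ on the cone define
$$\mathcal LU(\Sigma)=\sum_\alpha\frac{d^2}{dt^2}\Big|_{t=0}U\big(\Sigma^{1/2}(I+tE_\alpha)\Sigma^{1/2}\big).$$
The curves stay in the cone for $|t|<1$, even when $\Sigma$ is singular.

**Lemma 4.** *At every nonzero $\Sigma\ge0$ these derivatives exist for $T$, $G$ and $N$, and*

1. $\mathcal LT=r(r-1)(\operatorname{Tr}\Sigma)^{r-2}\operatorname{Tr}\Sigma^2$;
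2. $\mathcal LG=r(r-1)G$;
3. $\mathcal LN\le r(r-1)N$.

*Proof.* Along the $\alpha$-th curve the trace is $\operatorname{Tr}\Sigma+t\operatorname{Tr}E_\alpha\Sigma$. Part 1 follows because $\sum_\alpha(\operatorname{Tr}E_\alpha\Sigma)^2=\operatorname{Tr}\Sigma^2$.

For parts 2 and 3, put $y_j=\sum_i(\Sigma^{1/2})_{ij}x_i$. The vector $\Sigma^{1/2}(I+tE)^{1/2}\xi$ has covariance $\Sigma^{1/2}(I+tE)\Sigma^{1/2}$. So the values of $G$ and $N$ at this covariance are the values of the corresponding functions for $y$ at $I+tE$. We may therefore assume that $\Sigma=I$.

*Part 2.* For $\Sigma$ near $I$, let $\rho_\Sigma$ be the density of $\Sigma^{1/2}\xi$ on $\mathbb F^n$. Its Fourier transform is $\exp(-c\,u^*\Sigma u)$, where $c$ depends only on $\mathbb F$. Since $uu^*\in\mathcal H$,
$$\sum_\alpha(u^*E_\alpha u)^2=\operatorname{Tr}(uu^*)^2=(u^*Iu)^2 .$$
Hence the two sides of
$$\sum_\alpha\frac{d^2}{dt^2}\Big|_{0}\rho_{I+tE_\alpha}=\frac{d^2}{dt^2}\Big|_{0}\rho_{(1+t)I}$$
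are Schwartz functions with the same Fourier transform, and they are equal. Integrate against the function $w\mapsto\|\sum w_ix_i\|_p^p$. It has polynomial growth, so we may differentiate under the integral. This gives
$$\mathcal LG(I)=\frac{d^2}{dt^2}\Big|_0(1+t)^rG(I)=r(r-1)G(I).$$

*Part 3.* Put $A_i=H(x_i)$ and $V=V_I=\sum A_i^2$. Every $A_i$ vanishes on $\ker V$. So does every $V_E$ with $E\in\mathcal H$, since $-\|E\|V\le V_E\le\|E\|V$. We may therefore restrict all these matrices to the range of $V$, on which $V>0$. In particular $N(I+tE)=\operatorname{Tr}(V+tV_E)^r$ is smooth near $t=0$.

Choose an eigenbasis of $V$ adapted to the direct sum $R(x)\oplus C(x)$, with eigenvalues $v_a>0$. By (3),
$$\frac{d^2}{dt^2}\Big|_0\operatorname{Tr}(V+tV_E)^r=r(r-1)\sum_{a,c}|(V_E)_{ac}|^2\int_0^1\big(sv_a+(1-s)v_c\big)^{r-2}ds.\tag{8}$$
Note that $A_iA_j=x_ix_j^*\oplus x_i^*x_j$. Thus the entry $(V_E)_{ac}$ equals

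* $\sum_{i,j} E_{ij}(A_iA_j)_{ac}$ if $a$ and $c$ both belong to the first summand;
* $\sum_{i,j} E_{ij}(A_jA_i)_{ac}$ if both belong to the second;
* $0$ otherwise.

The $E_\alpha$ are orthonormal in the complex Hilbert space $\mathbb C^{n\times n}$. In each case Bessel's inequality gives
$$\sum_\alpha|(V_{E_\alpha})_{ac}|^2\le\sum_{i,j}|(A_iA_j)_{ac}|^2 .$$
Sum (8) over $E=E_\alpha$ and apply Lemma 3 with $\theta=r-2\ge0$. The result is $\mathcal LN(I)\le r(r-1)\operatorname{Tr}V^r$. ∎

**The maximum principle.** Let $\lambda$ be the maximum of $G-\frac{m_p}2N$ on the compact set $\{\Sigma\ge0:\operatorname{Tr}\Sigma=1\}$, attained at $\Sigma_0$. Suppose that $\lambda>0$.

If $\Sigma_0=uu^*$ has rank one, then $S_{\Sigma_0}$ has the law of $\xi_1y$ with $y=\sum u_ix_i$. Then $G(\Sigma_0)=m_p\|y\|_p^p$ and $N(\Sigma_0)=2\|y\|_p^p$, which would give $\lambda=0$. So $\Sigma_0$ has rank at least two, and $\operatorname{Tr}\Sigma_0^2<1$.

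By homogeneity, $U=G-\frac{m_p}2N-\lambda T$ is nonpositive on the whole cone, and it vanishes at $\Sigma_0$. Hence $\mathcal LU(\Sigma_0)\le0$. On the other hand, Lemma 4 gives
$$\mathcal LU(\Sigma_0)\ge r(r-1)\Big(G(\Sigma_0)-\frac{m_p}2N(\Sigma_0)-\lambda\operatorname{Tr}\Sigma_0^2\Big)=r(r-1)\,\lambda\,(1-\operatorname{Tr}\Sigma_0^2)>0 .$$
This contradiction proves (1) for $g$ and $\gamma$. ∎

## 5. Signs and Steinhaus variables

We use the following theorem of Heinävaara [He].

*For Hermitian matrices $A,B$ and $p>0$ there is a positive measure $\mu$ on $\mathbb R^2$ such that $\operatorname{Tr}|sA+tB|^p=\int|sa+tb|^p\,d\mu(a,b)$ for all real $s,t$.*

We combine it with the classical comparison argument for bisubharmonic functions (cf. [BC]).

**Lemma 5.** *For $p\ge3$,*
$$\mathbb E\Big\|\sum\varepsilon_ix_i\Big\|_p^p\le\mathbb E\Big\|\sum g_ix_i\Big\|_p^p,\qquad\mathbb E\Big\|\sum\zeta_ix_i\Big\|_p^p\le\mathbb E\Big\|\sum\gamma_ix_i\Big\|_p^p .$$

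*Proof.* Identify $\mathbb F$ with $\mathbb R^k$, where $k\in\{1,2\}$. Let $\omega$ be uniform on the unit sphere of $\mathbb F$, and let $\eta$ be a standard Gaussian in $\mathbb F$. By replacing the variables one at a time, it suffices to prove $\mathbb Eh(\omega)\le\mathbb Eh(\eta)$ for $h(w)=\|y+wz\|_p^p$, where $y,z$ are fixed matrices.

The function $|t|^p$ has a convex second derivative, so its fourth finite differences are nonnegative. Apply Heinävaara's theorem to $H(y+wz)$ and $H(ez)$, for $w,e\in\mathbb F$. It shows that $h$ has nonnegative fourth differences along every real line in $\mathbb F$.

Let $h_\delta$ be the convolution of $h$ with a smooth probability density supported in the ball of radius $\delta$. Then $\partial_e^4h_\delta\ge0$ for every direction $e$. Averaging over directions gives $\Delta^2h_\delta\ge0$, so $\Delta h_\delta$ is subharmonic.

Put $\psi(t)=\mathbb Eh_\delta(\sqrt t\,\omega)$. By the divergence theorem, $\psi'(t)$ is $\frac1{2k}$ times the average of $\Delta h_\delta$ over the centred ball of radius $\sqrt t$. This average is nondecreasing in $t$, so $\psi$ is convex. Since $\eta$ is rotation invariant and $\mathbb E|\eta|^2=1$,
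$$\mathbb Eh_\delta(\omega)=\psi(1)\le\mathbb E\psi(|\eta|^2)=\mathbb Eh_\delta(\eta).$$
Let $\delta\to0$ and use dominated convergence. ∎

Lemma 5 and Section 4 prove Theorem 2.

## 6. The range $2<p\le4$

**Proposition 6.** *Let $2<p\le4$ and $r=p/2$. Then*
$$\mathbb E\|S\|_p^p\le c\,\big(\operatorname{Tr}R(x)^r+\operatorname{Tr}C(x)^r\big)$$
*holds (a) with $c=\max\{1,(p-1)/2\}$ for $\xi=\varepsilon$ and $\xi=\zeta$, and (b) with $c=1$ for $\xi=\gamma$.*

*Proof of (a).* We flip one sign at a time, as in the exchangeable-pair method of [MJCFT]. Let $\beta=p-2$ and $f(t)=t|t|^\beta$. We claim that
$$f[\lambda,\mu]\le c\,(|\lambda|^\beta+|\mu|^\beta)\qquad(\lambda,\mu\in\mathbb R).\tag{9}$$
If $\beta\ge1$, then $f'=(p-1)|t|^\beta$ is convex. Its average over an interval is at most the average of its endpoint values, which is (9).

Now let $\beta\le1$, so that $c=1$. If $\lambda\mu\le0$, then $f[\lambda,\mu]$ is a weighted mean of $|\lambda|^\beta$ and $|\mu|^\beta$. If $\lambda>\mu>0$, then
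$$f(\lambda)-f(\mu)-(\lambda-\mu)(\lambda^\beta+\mu^\beta)=\lambda\mu(\lambda^{\beta-1}-\mu^{\beta-1})\le0 .$$
The other cases follow by symmetry and continuity.

Put $Y_i=H(\xi_ix_i)$, $X=\sum Y_i$ and $X_i=X-2Y_i$. Since $|\xi_i|=1$, we have $\sum Y_i^2=V=\mathbb EX^2$, where $V=V(x)$. The pairs $(Y_i,X)$ and $(-Y_i,X_i)$ have the same law, so
$$\mathbb E\operatorname{Tr}|X|^p=\sum_i\mathbb E\operatorname{Tr}Y_if(X)=\frac12\sum_i\mathbb E\operatorname{Tr}Y_i\big(f(X)-f(X_i)\big).$$
Let $P_\lambda$ and $Q_\mu$ be the spectral projections of $X$ and $X_i$. Then $(\lambda-\mu)P_\lambda Q_\mu=2P_\lambda Y_iQ_\mu$ and $\operatorname{Tr}(Y_iP_\lambda Y_iQ_\mu)\ge0$. By (9),
$$\frac12\operatorname{Tr}Y_i\big(f(X)-f(X_i)\big)=\sum_{\lambda,\mu}f[\lambda,\mu]\operatorname{Tr}(Y_iP_\lambda Y_iQ_\mu)\le c\operatorname{Tr}Y_i^2\big(|X|^\beta+|X_i|^\beta\big).$$
Take expectations and sum over $i$. Then apply (J2) to $X^2$ and the concave function $t^{r-1}$:
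$$2\,\mathbb E\|S\|_p^p=\mathbb E\operatorname{Tr}|X|^p\le2c\,\mathbb E\operatorname{Tr}V(X^2)^{r-1}\le2c\operatorname{Tr}V^r .$$

*Proof of (b).* Let $\varphi(t)=(t+\delta)^{r-1}$ with $\delta>0$. This function is positive and concave, so
$$u\,\varphi[u,v]\le u\,\varphi[u,0]\le\varphi(u)\qquad(u,v\ge0).\tag{10}$$
Let $\partial_i$ be the Wirtinger derivative in $\gamma_i$, so that $\partial_iS=x_i$ and $\partial_iS^*=0$. Gaussian integration by parts, $\mathbb E\bar\gamma_iF=\mathbb E\partial_iF$, gives
$$\mathbb E\operatorname{Tr}S^*S\varphi(S^*S)=\sum_i\mathbb E\Big(\operatorname{Tr}x_i^*x_i\varphi(S^*S)+\operatorname{Tr}x_i^*S\,D\varphi(S^*S)[S^*x_i]\Big),$$
where $D\varphi$ is extended complex linearly.

Choose orthonormal bases $(e_a)$, $(f_a)$ with $Se_a=s_af_a$ and $s_a\ge0$. By (3) and (10), the last trace equals
$$\sum_{a,b}s_a^2\,\varphi[s_a^2,s_b^2]\,|\langle f_a,x_ie_b\rangle|^2\le\operatorname{Tr}x_ix_i^*\varphi(SS^*).$$
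Write $R=R(x)=\mathbb ESS^*$ and $C=C(x)=\mathbb ES^*S$. Then (J2) gives
$$\mathbb E\operatorname{Tr}S^*S\varphi(S^*S)\le\mathbb E\operatorname{Tr}C\varphi(S^*S)+\mathbb E\operatorname{Tr}R\varphi(SS^*)\le\operatorname{Tr}C\varphi(C)+\operatorname{Tr}R\varphi(R).$$
Let $\delta\to0$. ∎

## 7. The range $1<p\le4/3$

For $p<4/3$ the duality bound (4) is not sharp. We instead write the coefficients as anticommutators, a device familiar from [Pi] and [Ca], and apply Jensen's inequality in a random eigenbasis.

**Proposition 7.** *If $1<p\le4/3$ and $\xi\in\{\zeta,\gamma\}$, then $K_p(\xi)\le2^{1/p-1/2}$.*

*Proof.* Let $x\ne0$ and $\kappa=2/p-1/2\ge1$. On tuples $z$, the function
$$z\mapsto\frac{\operatorname{Tr}V(z)^{\kappa+1}}{2\kappa+2}-\sum_i\operatorname{Tr}H(x_i)H(z_i)$$
is $C^1$ and tends to $+\infty$ at infinity. Let $z$ be a minimizer, and write $R=R(z)$, $C=C(z)$ and $V=R\oplus C$. The derivative at $z$ in a direction $w$ is
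$$\sum_i\operatorname{Tr}H\Big(\tfrac12(R^\kappa z_i+z_iC^\kappa)-x_i\Big)H(w_i).$$
It vanishes for all $w$, so
$$x_i=\tfrac12R^\kappa z_i+\tfrac12z_iC^\kappa .\tag{11}$$
In particular $z\neq0$. Rescaling $x$ and $z$ together, we may assume that $\operatorname{Tr}V^2=\operatorname{Tr}R^2+\operatorname{Tr}C^2=1$.

Since $(\kappa+\frac12)p=2$, the decomposition (11) and the concavity of $t^{1/p}$ give
$$\|x\|_{(p)}\le\tfrac12(\operatorname{Tr}R^2)^{1/p}+\tfrac12(\operatorname{Tr}C^2)^{1/p}\le2^{-1/p}.\tag{12}$$

Put $X=H(S)$ and $Z=H(\sum\xi_iz_i)$. By (11), $X=\frac12(V^\kappa Z+ZV^\kappa)$. Let $(e_j)$ be an orthonormal eigenbasis of $Z$ with eigenvalues $\lambda_j$, and put $u_j=\langle e_j,Ve_j\rangle$. Then $\langle e_j,Xe_j\rangle=\lambda_j\langle e_j,V^\kappa e_j\rangle$. Applying (J1) to $|t|^p$ and then to $t^\kappa$, we get
$$\operatorname{Tr}|X|^p\ge\sum_j|\lambda_j|^pu_j^{\kappa p}.$$
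Let $\alpha=2/(4-p)\in(0,1)$, so that $\alpha\kappa p=1$ and $\alpha p+4(1-\alpha)=2$. By Hölder's inequality,
$$\operatorname{Tr}VZ^2=\sum_j\lambda_j^2u_j\le(\operatorname{Tr}|X|^p)^\alpha(\operatorname{Tr}Z^4)^{1-\alpha}.\tag{13}$$
We have $\mathbb E\operatorname{Tr}VZ^2=\operatorname{Tr}V^2=1$. The variables are rotation invariant and $\mathbb E|\xi_1|^4\le2$, so expanding the fourth moment gives
$$\mathbb E\operatorname{Tr}Z^4=2\Big(\operatorname{Tr}R^2+\operatorname{Tr}C^2+(\mathbb E|\xi_1|^4-2)\sum_i\|z_i\|_4^4\Big)\le2 .$$
Taking expectations in (13) and using Hölder's inequality again yields
$$2\,\mathbb E\|S\|_p^p=\mathbb E\operatorname{Tr}|X|^p\ge2^{-(1-\alpha)/\alpha}=2^{p/2-1}.$$
Thus $\|S\|_{L_p}\ge2^{1/2-2/p}$. Together with (12), this proves the proposition. ∎

## 8. Proof of Theorem 1

### Upper bounds

* For $p\ge4$, Theorem 2 gives $K_p^p\le m_p$.
* For the real sequences and $2<p\le4$, Proposition 6(a) and (5) give $K_p^p\le\max\{2,p-1\}$.
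* For $\gamma$ and $2<p\le4$, Proposition 6(b) gives $K_p^p\le2$. The same bound holds for $\zeta$, by Proposition 6(a) when $p\le3$ and by Lemma 5 when $p\ge3$.
* The bounds $K_p\le2^{1-1/p}$ in the stated ranges follow from (4).
* Proposition 7 covers the complex sequences for $1<p\le4/3$.

### Lower bounds

The following three examples apply to all four sequences. Write $|\xi|=(\sum_{i\le n}|\xi_i|^2)^{1/2}$. Then $\mathbb E|\xi|^p\ge n^{p/2}$ for $p\ge2$, and $\mathbb E|\xi|^p\le n^{p/2}$ for $p\le2$. For $1<p<2$ and $q=p/(p-1)$, duality gives
$$\|x\|_{(p)}\ge\frac{\operatorname{Tr}C(x)}{\|x\|_{(q)}}.\tag{14}$$

**(i) Scalars.** For $p>2$, a single Gaussian variable with $d=1$, together with (5), gives $K_p\ge m_p^{1/p}$.

**(ii) A row plus a column.** Let $x_i=e_{0i}+e_{i0}\in M_{n+1}$ for $1\le i\le n$. Then $R(x)=C(x)=\operatorname{diag}(n,1,\dots,1)$. The nonzero singular values of $S$ are $|\xi|,|\xi|$. For $p>2$ this gives
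$$K_p^p\ge\frac{2n^{p/2}}{n^{p/2}+n}\longrightarrow2 .$$
For $1<p<2$, inequality (14) gives
$$K_p\ge\frac{2n\,(n^{q/2}+n)^{-1/q}}{2^{1/p}\sqrt n}\longrightarrow2^{1-1/p}.$$

**(iii) Exterior multiplication.** This is the example of Haagerup and Itoh [HI], used for $p=1$ in [HM]. Let $n=2m+1$, and let
$$x_i:\Lambda^m\mathbb C^n\to\Lambda^{m+1}\mathbb C^n,\qquad x_i\omega=e_i\wedge\omega .$$
Both spaces have dimension $d=\binom nm$, and $R(x)=C(x)=(m+1)I$. The operator $S/|\xi|$ is exterior multiplication by a unit vector. It is therefore a partial isometry of rank $\binom{n-1}m=d(m+1)/n$. For $1<p<2$ we obtain, using (14),
$$\|x\|_{(p)}\ge d^{1/p}\sqrt{m+1},\qquad\|S\|_{L_p}\le\Big(\frac{d(m+1)}n\Big)^{1/p}\sqrt n .$$
Hence
$$K_p\ge\Big(\frac{2m+1}{m+1}\Big)^{1/p-1/2}\longrightarrow2^{1/p-1/2}.$$

These lower bounds match the upper bounds in every range listed in Theorem 1. Examples (i) and (ii) also give the lower bound in (2). ∎
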